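\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\hth}{\hat\theta}
\begin{document}

\begin{center}
{\LARGE Parton Distribution Uncertainties\\[0.5ex]
with a Guaranteed Confidence Level}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
I construct uncertainties for a linearized global fit whose confidence level
holds whatever the Gaussian covariance of each experiment may be. For refits
that omit one experiment, I find the exact worst-case coverage, which improves
the best known bound. Refits that omit up to $\nu$ experiments are shown to
obey Student's bound with $\nu$ degrees of freedom. When $\nu$ is as large as
the data allow, no valid method has a width that grows more slowly with the
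confidence level.

\section{Introduction}

Parton distribution functions (PDFs) are extracted from many experiments that
disagree by more than their quoted errors allow. Pumplin's overview
\cite{Pumplin} describes the standard response. One varies the weights of the
experiments, sees how far the best fit moves, and enlarges the tolerance
$T^2=\Delta\chi^2$ accordingly. The overview estimates that $T^2=50$--$100$
gives about $90\%$ confidence, but this level is a judgment and is not derived.

Later work has produced dynamic tolerances \cite{MSTW}, models of errors on
errors \cite{Cowan,Canonero,Reader}, Gaussian mixtures \cite{GMM}, closure
tests with inconsistent data \cite{NNPDF}, and a revised CTEQ prescription
\cite{CT25}. These can give quite different answers \cite{Ablat}, and there is
no consensus \cite{nCTEQ}. To my knowledge none has a proven confidence level
when the missing errors are of unknown size and shape.

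The closest rigorous results come from statistics:
\begin{itemize}
\item
Hansen \cite{Hansen} treats Gaussian linear regression with arbitrary
covariance inside each cluster (here, each experiment). For $t\ge1$, an
interval of $t$ jackknife standard errors misses with probability at most
$(2/\pi)\arctan(1/t)$. This Cauchy bound is the best one I know for general
fits. It requires $t=6.31$ at $90\%$ confidence.
\item
Bakirov and Sz\'ekely \cite{BS} showed that Student's test for a common mean
remains valid for unequal Gaussian variances at levels $\alpha\le0.083$.
Ibragimov and M\"uller \cite{IM} apply this to disjoint groups of data. Each
group must determine the quantity on its own, which is a severe demand when
every experiment sees a different combination of flavors.
\item
P\"otscher and Preinerstorfer \cite{PP} obtain valid critical values for a
given regression by maximizing numerically over the unknown variances.
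\end{itemize}

This paper goes beyond these results in three ways:
\begin{enumerate}
\item
\textit{One experiment omitted.} The exact worst case is
$(2/\pi)\arcsin[1/(\sqrt2\,t)]$ for $t\ge\sqrt2$. At $90\%$ confidence and
above, this nearly halves the $\Delta\chi^2$ required by the Cauchy bound.
\item
\textit{Several experiments omitted.} If the quantity remains determined when
any $\nu$ experiments are dropped, an explicit interval obeys Student's bound
with $\nu$ degrees of freedom. No division into self-sufficient groups is
needed. The $90\%$ multiplier is $2.35$ for $\nu=3$.
\item
\textit{Optimality.} For every fit, the largest such $\nu$ gives the best
possible power law for the width as a function of the miss probability.
\end{enumerate}
All results are analytic. I have not applied them to data.

\section{The landscape of unknown errors}

I work in the linear approximation that underlies the Hessian method
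\cite{Hessian}. Normalize the data $y_k$ of experiment $k=1,\dots,K$ by its
quoted covariance matrix, so that
\begin{equation}
y_k=X_kA+e_k,\qquad \chi^2=\sum_k|y_k-X_kA|^2 .
\end{equation}
Here $A\in\mathbb{R}^N$ contains the shape parameters, and the matrices $X_k$
are known. The only assumption about the errors is the following.
\begin{quote}
The $e_k$ are independent Gaussian vectors with mean zero and arbitrary,
unknown covariance matrices $\Sigma_k$.
\end{quote}
Correct quoted errors would mean $\Sigma_k=I$. Any number of overlooked
systematic errors, with any size and any pattern across the bins, is allowed.
Data sets that share an unknown error must be counted as one experiment.

Let $\theta=c\cdot A$, with $c\ne0$, be an observable. For a set $S$ of
omitted experiments, put $H_k=X_k^TX_k$ and $H_{-S}=\sum_{k\notin S}H_k$.
The remaining data \textit{determine} $\theta$ if $c$ lies in the range of
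$H_{-S}$. The best fit is then
\begin{equation}
\hth_S=c^TH_{-S}^{+}\sum_{k\notin S}X_k^Ty_k ,
\end{equation}
where $+$ denotes the pseudoinverse. I assume that the full data set determines
$\theta$, and write $\hth=\hth_\emptyset$, $H=H_{-\emptyset}$ and
$\sigma^2=c^TH^+c$. A tolerance $T$ gives the interval $\hth\pm T\sigma$.

The familiar tolerances guarantee no positive confidence level in this model.
Let two experiments each measure $\theta$ at $m$ points with unit errors, and
let each have an overlooked offset of variance $b^2>0$. At the true $\theta$,
$\Delta\chi^2$ is distributed as $(1+mb^2)\chi_1^2$. The coverage therefore
tends to zero as $m\to\infty$ for any rule with $T^2/m\to0$ in probability.
Since $\chi^2_{\min}$ is of order $m$, this includes
\begin{itemize}
\item any fixed tolerance, however large;
\item rescaling by $\chi^2_{\min}$ per degree of freedom;
\item the dynamic tolerance of \cite{MSTW}, which lets each experiment's
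$\chi^2$ rise by a fraction of order $m^{-1/2}$.
\end{itemize}

\section{Uncertainties from reweighted fits}

Only the weights $0$ and $1$ will be needed. Define the \textit{redundancy}
$\nu_*$ as the largest number such that $\theta$ remains determined when any
$\nu_*$ experiments are omitted. It depends only on $c$ and the $H_k$.
Choose $1\le\nu\le\nu_*$ without reference to the residuals, and proceed as
follows:
\begin{enumerate}
\item
Compute $\hth_S$ for all $|S|\le\nu$.
\item
For $|S|<\nu$, add in quadrature the shifts caused by omitting one more
experiment:
\begin{equation}
J_S=\sum_{k\notin S}\bigl(\hth_{S\cup\{k\}}-\hth_S\bigr)^2 .
\end{equation}
\item
Form the average
\begin{equation}
V_\nu=\frac1\nu\sum_{j=0}^{\nu-1}\ \max_{|S|\le j}J_S .
\end{equation}
\item
Quote the range of the refits, widened by $t\sqrt{V_\nu}$:
\begin{equation}
I_\nu(t)=\Bigl[\min_{|S|<\nu}\hth_S-t\sqrt{V_\nu},\ \
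\max_{|S|<\nu}\hth_S+t\sqrt{V_\nu}\Bigr].
\end{equation}
\end{enumerate}
For $\nu=1$ this is $\hth\pm t\sqrt{J_\emptyset}$, the jackknife interval
studied in \cite{Hansen}. Deleting several observations at once \cite{ShaoWu}
and taking the range of subsample estimates \cite{HulC} are established ideas.
I have not found the combination above, or the following bounds, in the
literature.

\begin{theorem}\label{one}
Let $\nu_*\ge1$ and $t\ge\sqrt2$. For all $X_k$, $A$ and $\Sigma_k$,
\begin{equation}
\Prob\bigl(\theta\notin I_1(t)\bigr)\le
\frac2\pi\arcsin\frac1{\sqrt2\,t}.
\end{equation}
The right side is the exact supremum, even among one-parameter fits with
$\Sigma_k\succeq I$.
\end{theorem}

\begin{theorem}\label{many}
Let $2\le\nu\le\nu_*$. Suppose that $t\ge2$ if $\nu=2$, and that
$t\ge\sqrt{2(\nu-1)/(\nu-2)}$ if $\nu\ge3$. For all $X_k$, $A$ and $\Sigma_k$,
\begin{equation}
\Prob\bigl(\theta\notin I_\nu(t)\bigr)\le\Prob\bigl(|t_\nu|>t\bigr),
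\end{equation}
where $t_\nu$ has Student's distribution with $\nu$ degrees of freedom.
\end{theorem}

Theorem~\ref{one} covers all confidence levels from $2/3$ upward.
Theorem~\ref{many} covers all levels from $90\%$ upward. For $\nu\le4$ this can
be read from Table~\ref{tab}, and for $\nu\ge5$ it follows from
$2(\nu-1)/(\nu-2)\le8/3<1.64^2$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
 & $68.3\%$ & $90\%$ & $95\%$ & $99\%$\\
\hline
$I_1$, Cauchy bound \cite{Hansen} & 1.84 & 6.31 & 12.71 & 63.66\\
$I_1$, Theorem~\ref{one} & 1.48 & 4.52 & 9.01 & 45.02\\
$I_2$, Theorem~\ref{many} & -- & 2.92 & 4.30 & 9.92\\
$I_3$, Theorem~\ref{many} & -- & 2.35 & 3.18 & 5.84\\
$I_4$, Theorem~\ref{many} & -- & 2.13 & 2.78 & 4.60\\
Gaussian, known covariance & 1.00 & 1.64 & 1.96 & 2.58\\
\hline
\end{tabular}
\caption{Multipliers $t$ that guarantee a given confidence level. The first two
rows multiply the same standard error. The next three multiply $\sqrt{V_\nu}$,
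which is at least as large; Section~\ref{better} shows when the difference is
negligible.\label{tab}}
\end{table}

The proofs use a single property of the refits. Write $e_k=\Sigma_k^{1/2}g_k$,
and collect the blocks $g_k$ into one standard Gaussian vector
$g\in\mathbb{R}^n$. Then
\begin{equation}\label{struct}
\hth_S-\theta=z_S\cdot g,\qquad
\text{where $z_S$ vanishes on the blocks in $S$.}
\end{equation}

Both proofs lead to a matrix $Q=aa^T-\Gamma$ with $\Gamma\succeq0$, such that a
miss implies $g^TQg>0$. Such a matrix has at most one positive eigenvalue.
If it has none, the miss probability is zero. Otherwise denote its eigenvalues
by $u>0$ and $-\lambda_i\le0$. Craig's formula \cite{Craig} for the two-sided
Gaussian tail beyond $x\ge0$ is
$\frac2\pi\int_0^{\pi/2}\exp(-x^2/2\sin^2\phi)\,d\phi$. Averaging it over the
components of $g$ along the other eigenvectors gives
\begin{equation}\label{craig}
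\Prob(g^TQg>0)=\frac2\pi\int_0^{\pi/2}
\prod_i\Bigl(1+\frac{\lambda_i}{u\sin^2\phi}\Bigr)^{-1/2}d\phi .
\end{equation}

\section{Omitting one experiment}

This section proves Theorem~\ref{one}. Put $\tau=t^2\ge2$ and $a=z_\emptyset$.
In each block, choose an orthonormal basis whose first vector is parallel to
the part of $a$ in that block. Number these first vectors $1,\dots,K$, so that
$a_i=0$ for $i>K$. Let $C$ be the $K\times n$ matrix with rows
$t(z_\emptyset-z_{\{k\}})$. By (\ref{struct}),
\begin{equation}\label{diag}
C_{kk}=t\,a_k .
\end{equation}
A miss is the event $g^TQg>0$ with $Q=aa^T-C^TC$. Rescale $a$ and $C$ together
so that $u=1$. Then $|a|\ge1$.

It suffices to show that
\begin{equation}\label{goal}
\Pi\equiv\prod_i(1+\lambda_i)\ge2\tau .
\end{equation}
Indeed, expanding the product shows that
$\prod_i(1+s\lambda_i)\ge1+s(\Pi-1)$ for $s\ge1$. By (\ref{craig}), the miss
probability is then at most that for a single eigenvalue $\lambda=2\tau-1$,
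which is
\[
\frac2\pi\arctan\frac1{\sqrt{2\tau-1}}=\frac2\pi\arcsin\frac1{\sqrt{2\tau}} .
\]

\paragraph{A formula for $\Pi$.}
Put $M=I+C^TC$ and $x=M^{-1}a$. The determinant lemma gives
\[
\epsilon\prod_i(1+\epsilon+\lambda_i)
=\det(M+\epsilon I)\,\bigl[1-a^T(M+\epsilon I)^{-1}a\bigr].
\]
The terms of order $\epsilon^0$ and $\epsilon^1$ yield
\begin{equation}\label{pi}
a\cdot x=1,\qquad \Pi=|x|^2\det M .
\end{equation}
Let $F=\tr C^TC$. Let $\mu$ be the largest eigenvalue of $C^TC$, and put
$R=F-\mu$ and $D=(1+\mu)(1+R)$. Then $\det M\ge D$. Equation (\ref{diag}) gives
$F\ge\tau|a|^2\ge2$. Three cases exhaust the possibilities.

\paragraph{Case 1: $F\ge2\tau$.}
Taking the trace of $Q$,
\[
\sum_i\lambda_i=1+F-|a|^2\ge1+(1-1/\tau)F\ge2\tau-1 ,
\]
which implies (\ref{goal}).

\paragraph{Case 2: $\mu\le1$, or $\mu>1$ and $R\ge1$.}
If $\mu\le1$, the inequality $1+s\ge2^s$ on $[0,1]$ gives
$\det M\ge2^F\ge2F$. In the other subcase,
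$\det M\ge D=2F+(\mu-1)(R-1)\ge2F$.
Since $a\cdot x=1$ implies $|x|\ge1/|a|$, we get $\Pi\ge2F/|a|^2\ge2\tau$.

\paragraph{Case 3: $R<1<\mu<2\tau$.}
Separate the leading singular vectors, $C=\sqrt\mu\,pr^T+C'$, with
$|p|=|r|=1$. In the Frobenius inner product, $C'$ is orthogonal to $pr^T$ and
has squared norm $R$. I claim that every vector $z$ satisfies
\begin{equation}\label{star}
2\tau\,(z\cdot a)^2\le D\,|z|^2+(\mu-R)(z\cdot r)^2 .
\end{equation}
Take $|z|=1$. Let $W$ be the $K\times n$ matrix with $W_{kk}=z_k$ and zeros
elsewhere, and put $\rho=p^TWr$. The Frobenius norm of $W$ is at most $1$, so
(\ref{diag}) gives
\[
t\,|z\cdot a|=|\tr W^TC|\le\sqrt\mu\,|\rho|+\sqrt R\,\sqrt{1-\rho^2}.
\]
Square this, and use $2|\rho|\sqrt{1-\rho^2}\le1$ and
$2\sqrt{\mu R}\le1+\mu R$:
\[
2\tau(z\cdot a)^2\le D+(\mu-R)(2\rho^2-1).
\]
Let $P_+$ and $-P_-$ be the sums of the positive and of the negative numbers
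among the $z_ir_i$. Then $P_++P_-\le1$ and $P_+-P_-=z\cdot r$. By
Cauchy--Schwarz and $|p|=1$,
\[
2\rho^2\le2\sum_i(z_ir_i)^2\le2(P_+^2+P_-^2)\le1+(z\cdot r)^2 .
\]
This proves (\ref{star}).

Now put $\eta=x\cdot r$, so that $a\cdot r=(1+\mu)\eta$, and apply
(\ref{star}) to $z=x+\eta r/2$. For this vector
\[
z\cdot a=1+\tfrac12(1+\mu)\eta^2,\qquad
|z|^2=|x|^2+\tfrac54\eta^2,\qquad z\cdot r=\tfrac32\eta .
\]
It follows that
\[
D|x|^2\ge2\tau+(1+\mu)\eta^2\,(2\tau-B),\qquad
B=\frac94+(1+R)\Bigl(\frac54-\frac9{4(1+\mu)}\Bigr).
\]
In the present case $B\le\frac{19}4-\frac9{2(1+2\tau)}$. This bound equals
$3.85$ at $\tau=2$, and its derivative in $\tau$ is less than $2$ from there
on. Hence $B<2\tau$, and (\ref{pi}) gives $\Pi\ge D|x|^2\ge2\tau$.

\paragraph{The bound cannot be lowered.}
Consider a weighted average of $K$ measurements of one quantity. Two have
weight $w<1/2$, and the others have weight $\epsilon=(1-2w)/(K-2)$. Choose $w$
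so that $\beta\equiv w/(1-w)=1-1/\tau$. Give the first two experiments equal
true errors, and let these errors grow without limit.

After rescaling, $\hth-\theta\to\xi_1+\xi_2$, with independent standard normal
$\xi_1,\xi_2$, and
\[
J_\emptyset\to(\xi_1-\beta\xi_2)^2+(\xi_2-\beta\xi_1)^2
+\frac{(K-2)\epsilon^2}{(1-\epsilon)^2}\,(\xi_1+\xi_2)^2 .
\]
The last term disappears as $K\to\infty$. With
$\xi_\pm=(\xi_1\pm\xi_2)/\sqrt2$,
\[
(\hth-\theta)^2-\tau J_\emptyset\to
(2-1/\tau)\bigl[\xi_+^2-(2\tau-1)\xi_-^2\bigr].
\]
The probability that this is positive equals the bound. \qed

\section{Omitting several experiments}

This section proves Theorem~\ref{many}. The difficulty is that a few
experiments may supply most of the variance, and we do not know which. The
proof omits experiments in a random order that favors the large contributors.
This order depends on the unknown $\Sigma_k$, but it appears only in the proof,
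because $V_\nu$ dominates the result for every choice of $\Sigma_k$.

Among the vectors $z_S$ with $|S|<\nu$, let $a$ be a shortest one. If $a=0$,
the corresponding refit equals $\theta$ and there is no miss. Otherwise rescale
so that $|a|=1$. Since $I_\nu(t)$ contains the interval of half-width
$t\sqrt{V_\nu}$ around this refit, a miss implies
\begin{equation}\label{miss}
(a\cdot g)^2>t^2V_\nu .
\end{equation}

\paragraph{Step 1: a quadratic form below $V_\nu$.}
Start from $S_0=\emptyset$. For $i=1,\dots,\nu$, choose an experiment $k_i$ at
random, independently of $g$. The probability of choosing $k$ is the fraction
of $|z_{S_{i-1}}|^2$ that lies in block $k$. Let $\pi_i$ be the probability of
the choice made, and put
\[
S_i=S_{i-1}\cup\{k_i\},\qquad
b_i=\frac{z_{S_{i-1}}-z_{S_i}}{\sqrt{\pi_i}},\qquad
\Gamma=\gamma\,\E'\sum_{i=1}^\nu b_ib_i^T,\qquad \gamma=\frac{t^2}\nu .
\]
Here $\E'$ averages over the choices only. Given $S_{i-1}$, the factor
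$1/\pi_i$ cancels the probability of the choice, so the average of
$(b_i\cdot g)^2$ is at most $J_{S_{i-1}}$. Hence $g^T\Gamma g\le t^2V_\nu$ for
every $g$. By (\ref{miss}), a miss implies $g^TQg>0$ with $Q=aa^T-\Gamma$.

By (\ref{struct}), the part of $b_i$ in block $k_i$ has length
$|z_{S_{i-1}}|\ge1$, while every later $b_j$ vanishes on that block. So each
$b_i$ is at distance at least $1$ from the span of the later ones. Every
principal minor of their Gram matrix is therefore at least $1$. Consequently
the $j$th elementary symmetric function $E_j$ of the eigenvalues of
$\sum_ib_ib_i^T$ is at least $\binom\nu j$.

Because $\log\det$ is concave on positive definite matrices, averaging gives
\begin{equation}\label{det}
\det(I+s\Gamma)\ge(1+s\gamma)^\nu\qquad(s\ge0).
\end{equation}
The function $\sqrt{E_2}$ is also concave on positive semidefinite matrices.
This is the reverse triangle inequality for the Lorentzian form
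$2E_2(G)=(\tr G)^2-\tr G^2$. For $\nu=2$ we thus have in addition
\begin{equation}\label{e2}
\tr\Gamma\ge2\gamma,\qquad E_2(\Gamma)\ge\gamma^2 .
\end{equation}

\paragraph{Step 2: the effect of the term $aa^T$.}
Let $\mu_i$ be the eigenvalues of $\Gamma$. Under a rank-one change the
eigenvalues interlace:
\[
\mu_1\ge\lambda_1\ge\mu_2\ge\dots\ge\lambda_{n-1}\ge\mu_n\ge0 .
\]
The intervals $[\lambda_i,\mu_i]$ and $[0,\mu_n]$ therefore do not overlap.
Taking the trace of $Q$ shows that their total length is $\delta=1-u$.

The integral of a decreasing function over these intervals is at most its
integral over $[0,\delta]$, and the reverse holds for an increasing function.
Apply this to $x\mapsto s/(1+sx)$ and to $x\mapsto2x$, and use (\ref{det}):
\begin{equation}\label{inter}
\prod_i(1+s\lambda_i)\ge\frac{(1+s\gamma)^\nu}{1+s\delta},\qquad
\sum_i\mu_i^2-\sum_i\lambda_i^2\ge\delta^2 .
\end{equation}

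\paragraph{Step 3: the case $\nu\ge3$.}
Insert (\ref{inter}) in (\ref{craig}) and substitute $w=u\sin^2\phi$. The miss
probability is at most
\[
h(u)=\frac1\pi\int_0^u\sqrt{\frac{1-u+w}{u-w}}\;f(w)\,dw,\qquad
f(w)=\frac{w^{\nu/2-1}}{(w+\gamma)^{\nu/2}} .
\]
At $u=1$ this is (\ref{craig}) with $\nu$ eigenvalues equal to $t^2/\nu$, so
$h(1)=\Prob(|t_\nu|>t)$. It remains to show that $h$ is nondecreasing on
$(0,1]$.

The square root is an integrable function of $u-w$. Also $f(0)=0$ and $f'$ is
integrable. So $h$ is absolutely continuous, and its derivative is the same
convolution with $f'$ in place of $f$:
\[
h'(u)=\frac1\pi\int_0^u(w_*-w)\,\psi(w)\,
\frac{w^{(\nu-3)/2}}{\sqrt{u-w}}\,dw ,
\]
where
\[
w_*=\frac{(\nu-2)\gamma}2,\qquad
\psi(w)=\Bigl(1+\frac{1-u}w\Bigr)^{1/2}(w+\gamma)^{-\nu/2-1}.
\]
The function $\psi$ is positive and decreasing, so
$(w_*-w)\psi(w)\ge(w_*-w)\psi(w_*)$ for all $w>0$. The mean of $w$ under the
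weight $w^{(\nu-3)/2}(u-w)^{-1/2}$ on $[0,u]$ is $u(\nu-1)/\nu$. Hence
$h'(u)\ge0$ whenever $w_*\ge(\nu-1)/\nu$. This is the assumed condition
$t^2\ge2(\nu-1)/(\nu-2)$.

\paragraph{Step 4: the case $\nu=2$.}
Now $\gamma\ge2$. Put $p_1=\sum_i\lambda_i$ and
$p_2=\sum_{i<j}\lambda_i\lambda_j$. Since $p_1+\delta=\tr\Gamma$, equations
(\ref{e2}) and (\ref{inter}) give
\[
p_1\ge2\gamma-\delta,\qquad
p_2+\delta p_1\ge E_2(\Gamma)\ge\gamma^2,\qquad p_2\ge0 .
\]
The integrand of (\ref{craig}) is at most $(1+p_1/w+p_2/w^2)^{-1/2}$, with
$w=u\sin^2\phi$. This is convex and decreasing in $(p_1,p_2)$, and so is its
integral. It is therefore enough to check the two corners of the allowed
region. The second corner is absent if $\delta=0$.
\begin{itemize}
\item
At $(p_1,p_2)=(2\gamma-\delta,\,(\gamma-\delta)^2)$ we have
$p_1/u\ge2\gamma$ and $p_2/u^2\ge\gamma^2$. The integral is at most
$\Prob(|t_2|>t)$.
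\item
At $(p_1,p_2)=(\gamma^2/\delta,\,0)$ the integral equals
\[
\frac2\pi\arctan\frac{\sqrt{\delta(1-\delta)}}\gamma
\le\frac1{\pi\gamma}\le\frac1{2(1+\gamma)}
\le1-\sqrt{\frac\gamma{1+\gamma}}=\Prob(|t_2|>t).
\]
\end{itemize}
This completes the proof. \qed

\section{Can one do better?}\label{better}

At confidence level $1-\alpha$, the expected length of $I_{\nu_*}$ is
$O(\alpha^{-1/\nu_*})$ as $\alpha\to0$, uniformly in $A$. That is much faster
growth than the Gaussian $\sqrt{\log(1/\alpha)}$. It cannot be avoided, even
when the quoted errors happen to be right.

By the definition of $\nu_*$, some set $S$ of $\nu_*+1$ experiments cannot be
omitted. So there is a direction $d$ in parameter space with $c\cdot d=1$ and
$X_kd=0$ for $k\notin S$. No smaller set has this property, so $X_kd\ne0$ for
every $k\in S$. Put $\sigma_d^2=1/(d^THd)$.

\begin{theorem}\label{lower}
Let $\mathcal I$ be any confidence set for $\theta$ with coverage at least
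$1-\alpha>1/2$ for all $A$ and all $\Sigma_k\succeq I$. Let $L$ be the supremum
over $A$ of its expected length when all $\Sigma_k=I$. If $\nu_*=0$, then
$L=\infty$. Otherwise
\begin{equation}
L\ge\sigma_d\,\sqrt{\frac\pi2\Bigl[(2\alpha)^{-2/\nu_*}-1\Bigr]} .
\end{equation}
\end{theorem}

\begin{proof}
Restrict to $A=xd$, so that $\theta=x$. Let $P_x$ be the distribution of the
data with correct quoted errors. Fix $\rho>1$. Obtain $P'_x$ from $P_x$ by
multiplying the error of each experiment $k\in S$ by $\rho$ along the direction
$X_kd$. This is an allowed distribution, so $P'_x(x\notin\mathcal I)\le\alpha$.

The $\nu_*+1$ inflated directions span a space that contains the full data
vector $Xd=(X_1d,\dots,X_Kd)$. Obtain $P''_x$ from $P_x$ by inflating along
$Xd$ only. The Gaussian densities of $P'_x$ and $P''_x$ differ in the other
$\nu_*$ directions, and their ratio is at least $\rho^{-\nu_*}$ everywhere.
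Hence $P''_x(x\notin\mathcal I)\le\alpha\rho^{\nu_*}$.

But $P''_x$ is the average of $P_{x'}$ over a Gaussian distribution of $x'$,
with mean $x$ and variance $s^2=(\rho^2-1)\sigma_d^2$. Writing $\varphi_s$ for
the centered Gaussian density,
\[
1-\alpha\rho^{\nu_*}\le\int\varphi_s(x'-x)\,P_{x'}(x\in\mathcal I)\,dx' .
\]
Average this over $x\in[-b,b]$. The contribution of $|x'|>b+\sqrt b$ vanishes
as $b\to\infty$. For the rest, use $\varphi_s\le1/(\sqrt{2\pi}\,s)$ and
$\int P_{x'}(x\in\mathcal I)\,dx\le L$. The result is
\[
L\ge\sqrt{2\pi}\,s\,(1-\alpha\rho^{\nu_*}).
\]
Take $\rho=(2\alpha)^{-1/\nu_*}$ if $\nu_*\ge1$, and $\rho\to\infty$ if
$\nu_*=0$.
\end{proof}

Thus the exponent $1/\nu_*$ is exact for every fit. One consequence is that
Gaussian factors cannot be used to convert a guaranteed uncertainty to
arbitrarily high confidence levels.

The guarantee does have a price when single experiments are decisive. With
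correct quoted errors, $\hth$ is uncorrelated with $\hth_{\{k\}}-\hth$, so
$\E J_\emptyset=\sum_k(\sigma_{-k}^2-\sigma^2)$. Here $\sigma_{-k}$ is the
$\Delta\chi^2=1$ error without experiment $k$. Likewise, raising $\nu$ lowers
$t$ but can raise $V_\nu$. A legitimate way to choose $\nu$ is to minimize the
expected length computed from the quoted errors. When no experiment dominates,
the price is only the Student factor.

\begin{proposition}\label{eff}
Fix $N$, $\nu$ and $\kappa$. Consider a sequence of fits with $H$ invertible,
$I\preceq\Sigma_k\preceq\kappa I$, and $H_k\preceq\ell H$ for all $k$, where
$\ell\to0$. Let $v$ be the true variance of $\hth$. Then $V_\nu/v\to1$ and
$\max_{|S|\le\nu}|\hth_S-\hth|/\sqrt v\to0$ in probability.
\end{proposition}

\begin{proof}
Choose coordinates and units with $H=I$ and $|c|=1$, so that $1\le v\le\kappa$.
The vectors $q_k=X_k^Te_k$ satisfy
\[
\E\sum_k|q_k|^2\le\kappa N,\qquad
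\E\sum_k|q_k|^4\le3\kappa^2\sum_k(\tr H_k)^2\le3\kappa^2N^2\ell .
\]
Hence $\max_k|q_k|\to0$ and $\sum_k(c\cdot q_k)^2-v\to0$ in probability.

Uniformly in $|S|\le\nu$ we have $H_{-S}=I+O(\ell)$. The error of the fitted
parameters is therefore
$\varepsilon_S=H_{-S}^{-1}\sum_{k\notin S}q_k=\sum_kq_k+o_P(1)$, which is
bounded in probability. This proves the second claim.

The normal equations give
\[
\hth_S-\hth_{S\cup\{k\}}
=c^TH_{-S}^{-1}\bigl(q_k-H_k\varepsilon_{S\cup\{k\}}\bigr).
\]
Since $\sum_k\|H_k\|^2\le N\ell$, it follows that
$J_S=\sum_k(c\cdot q_k)^2+o_P(1)$ uniformly in $|S|<\nu$.
\end{proof}

In this regime $I_3$ at $90\%$ confidence is shorter than the interval
certified by the Cauchy bound by a factor $6.31/2.35\approx2.7$, or about $7$
in $\Delta\chi^2$. As $\nu$ increases, it approaches the interval one would use
around $\hth$ if all the $\Sigma_k$ were known.

\section{Eigenvector uncertainty sets}

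The results can be delivered in the usual format. Suppose that $H_{-S}$ is
invertible for $|S|\le\nu$, and let $\hat A_S$ be the best-fit parameters. Then
\[
J_S=c^T\Omega_Sc,\qquad
\Omega_S=\sum_{k\notin S}
(\hat A_{S\cup\{k\}}-\hat A_S)(\hat A_{S\cup\{k\}}-\hat A_S)^T .
\]
For $\nu=1$, let $\omega_i$ and $n_i$ be the eigenvalues and unit eigenvectors
of $\Omega_\emptyset$. Publish the $2N$ sets
$\hat A_\emptyset\pm t\sqrt{\omega_i}\,n_i$. The standard formula
$\frac12[\sum_i(\theta_i^+-\theta_i^-)^2]^{1/2}$ then returns exactly
$t\sqrt{J_\emptyset}$. So $K$ refits give uncertainty sets with a guaranteed
confidence level for each observable separately. The equivalent tolerance is
\begin{equation}
\Delta\chi^2=\frac{J_\emptyset/\sigma^2}{2\sin^2(\pi\alpha/2)}
\approx20.4\,\frac{J_\emptyset}{\sigma^2}\quad\text{at $90\%$ confidence.}
\end{equation}
The range $50$--$100$ quoted in \cite{Pumplin} corresponds to
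$J_\emptyset/\sigma^2$ between about $2.4$ and $4.9$. This ratio can be
measured for each observable.

For any $\nu$, one can instead keep the ordinary Hessian eigenvectors and use
the single tolerance
\begin{equation}
T=\max_{|S|<\nu}\sqrt{\Delta\chi^2(\hat A_S)}
+t\Bigl[\frac1\nu\sum_{j=0}^{\nu-1}\max_{|S|\le j}
\lambda_{\max}(H\Omega_S)\Bigr]^{1/2}.
\end{equation}
Here $\Delta\chi^2$ refers to the full data set. The inequalities
$|\hth_S-\hth|\le\sigma\sqrt{\Delta\chi^2(\hat A_S)}$ and
$J_S\le\sigma^2\lambda_{\max}(H\Omega_S)$ show that $\hth\pm T\sigma$ contains
$I_\nu(t)$ for every observable.

\section{Heavy tails and shared errors}

The bounds of Theorems~\ref{one} and \ref{many} hold for every choice of the
$\Sigma_k$, so they also hold when the $\Sigma_k$ are random with any joint
distribution. This includes the Student-distributed systematic errors of
\cite{Cowan,Reader}, with no need to specify the error on the error.

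Shared errors of \textit{known} size, such as a theory covariance matrix, can
also be included. Introduce them as extra parameters, constrained by a block
$k=0$ that has $\Sigma_0=I$ and is never omitted. This block contributes
$u_S\cdot e_0$ to $\hth_S-\theta$, where $u_S=X_0H_{-S}^+c$ is known. Both
bounds remain valid if $J_S$ is replaced by $J_S+|u_S|^2$.

To prove this, write $e_0=\sum_{i=1}^me_{0i}$ with independent Gaussian pieces
of covariance $I/m$. Treat the pieces as additional experiments, where omitting
piece $i$ subtracts $u_S\cdot e_{0i}$ from $\hth_S$. Property (\ref{struct})
holds, so the bounds apply. As $m\to\infty$, $\max_i|e_{0i}|\to0$ and
$\sum_i(u_S\cdot e_{0i})^2\to|u_S|^2$ in probability. The endpoints therefore
converge to those of the modified interval. A miss is defined by strict
inequalities, so the bounds pass to the limit.

\section{The future}

Several matters remain open:
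\begin{itemize}
\item
\textit{Real fits.} In the linear approximation, all the refits follow from the
Hessian and gradient of each experiment's $\chi^2$. Their number grows like
$K^\nu$. The resulting intervals may be wide for quantities that rest on very
few experiments.
\item
\textit{Nonlinearity and common bias.} The theorems do not cover departures
from the linear approximation. Nor do they cover an unknown bias common to all
experiments, such as one from a restrictive parametrization.
\item
\textit{The best constant for $\nu\ge2$.} Theorem~\ref{many} has the optimal
exponent, but I do not claim that its constant is sharp. For a simple average,
the result of \cite{BS} remains preferable.
\end{itemize}
Theorem~\ref{lower} also bears on the planning of measurements. The attainable
power law is fixed by the number of independent experiments that determine a
quantity, and greater quoted precision in the existing ones does not change it.

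\begin{thebibliography}{99}

\bibitem{Pumplin}
J.~Pumplin, ``Parton Distributions,'' arXiv:hep-ph/0507093.

\bibitem{MSTW}
A.~D.~Martin, W.~J.~Stirling, R.~S.~Thorne and G.~Watt,
Eur.\ Phys.\ J.\ C {\bf 63}, 189 (2009) [arXiv:0901.0002].

\bibitem{Cowan}
G.~Cowan, Eur.\ Phys.\ J.\ C {\bf 79}, 133 (2019).

\bibitem{Canonero}
E.~Canonero et al., ``Impact of errors-on-errors on the PDF determination from
combined HERA data,'' arXiv:2611.22891.

\bibitem{Reader}
M.~Reader, T.~Cridge, L.~A.~Harland-Lang and R.~S.~Thorne, ``Understanding
Uncertainties in Global PDF Fits: Beyond Conventional Error Treatments,''
arXiv:2612.13628.

\bibitem{GMM}
M.~Yan, T.-J.~Hou, Z.~Li, K.~Mohan and C.-P.~Yuan, arXiv:2406.01664.

\bibitem{NNPDF}
R.~D.~Ball et al., ``Parton distribution functions and theory parameters: an
NNPDF perspective,'' arXiv:2602.24005, and references therein.

\bibitem{CT25}
A.~Ablat et al., ``CT25: the new generation of CTEQ-TEA PDFs,''
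arXiv:2610.20940.

\bibitem{Ablat}
A.~Ablat et al., ``Strong Coupling Constant Determination from the new CTEQ-TEA
Global QCD Analysis,'' arXiv:2512.23792.

\bibitem{nCTEQ}
K.~Greve et al., ``nCTEQ26 nuclear parton distribution functions,''
arXiv:2610.13633, Appendix B.

\bibitem{Hansen}
B.~E.~Hansen, ``Jackknife Standard Errors for Clustered Regression,''
Rev.\ Econ.\ Stud., accepted manuscript (November 2025).

\bibitem{BS}
N.~K.~Bakirov and G.~J.~Sz\'ekely, J.\ Math.\ Sci.\ {\bf 139}, 6497 (2006).

\bibitem{IM}
R.~Ibragimov and U.~K.~M\"uller, J.\ Bus.\ Econ.\ Stat.\ {\bf 28}, 453 (2010).

\bibitem{PP}
B.~M.~P\"otscher and D.~Preinerstorfer, ``Valid Heteroskedasticity Robust
Testing,'' arXiv:2104.12597.

\bibitem{Hessian}
J.~Pumplin et al., Phys.\ Rev.\ D {\bf 65}, 014013 (2002)
[arXiv:hep-ph/0101032].

\bibitem{ShaoWu}
J.~Shao and C.~F.~J.~Wu, Ann.\ Statist.\ {\bf 17}, 1176 (1989).

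\bibitem{HulC}
J.~A.~Hartigan, J.\ Am.\ Stat.\ Assoc.\ {\bf 64}, 1303 (1969);
A.~K.~Kuchibhotla, S.~Balakrishnan and L.~Wasserman,
J.\ R.\ Stat.\ Soc.\ B {\bf 86}, 586 (2024).

\bibitem{Craig}
J.~W.~Craig, Proc.\ IEEE MILCOM, p.~571 (1991).

\end{thebibliography}
\end{document}
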